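\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathrm L}
\newcommand{\wt}{\widetilde}
\newcommand{\lto}{\longrightarrow}

\title[4-manifolds with 4-dimensional fundamental group]{A short proof of the classification of 4-manifolds with 4-dimensional fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a Farrell--Jones group for which $B\pi$ is a 4-dimensional Poincar\'e duality space. Kasprowski and Land proved that closed topological 4-manifolds with fundamental group $\pi$ and classifying map of degree one are determined up to $s$-cobordism by the equivariant intersection form and the Kirby--Siebenmann invariant. We give a short proof that quotes no homotopy classification. It rests on one identity: the second $k$-invariant of such a manifold is a cup square minus the intersection form. The proof treats even and odd forms together and realises every isometry by an $s$-cobordism.
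\end{abstract}
\maketitle

\section{Introduction}

By Freedman's work \cite{Fre82}, a simply connected 4-manifold is determined by its intersection form and its Kirby--Siebenmann invariant. Kasprowski and Land \cite[Theorem~1.1]{KL22} showed that, up to $s$-cobordism, the same two invariants classify a large family of manifolds with infinite fundamental group. The connected sums of the 4-torus with simply connected manifolds are examples. Here we give a short and direct proof of their theorem. Throughout, 4-manifolds are topological, closed, connected and based, and \emph{almost spin} means that the universal cover is spin.

\begin{thm}\label{thm:main}
Let $X=B\pi$ be an aspherical 4-dimensional Poincar\'e duality space with orientation character $w$, and suppose that the $K$- and $L$-theoretic Farrell--Jones conjectures hold for $\pi$. Let $M$ and $N$ be 4-manifolds with fundamental group $\pi$ and orientation character $w$ whose classifying maps to $X$ have degree $\pm1$. The following are equivalent.
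\begin{enumerate}
\item $M$ and $N$ are $s$-cobordant.
\item The equivariant intersection forms $\lambda_M$ and $\lambda_N$ are isometric, and $\ks(M)=\ks(N)$.
\end{enumerate}
For almost spin manifolds the condition $\ks(M)=\ks(N)$ can be omitted. Moreover, if {\rm(2)} holds, then every isometry is induced by an $s$-cobordism.
\end{thm}

\begin{rem}
The sign of $\lambda_M$ depends on the fundamental class. We fix a generator $[X]\in H_4(X;\Z^w)$, where $\Z^w$ is $\Z$ with $\pi$ acting through $w$, and always choose $[M]$ and $[N]$ to map to $[X]$. The forms are \emph{isometric} if there is a $\Z\pi$-linear isometry for some $w$-preserving identifications of the fundamental groups with $\pi$.

This normalisation is implicit in \cite{KL22}, and it is needed. Let $X$ be a closed complex hyperbolic surface, of signature $s>0$. With their connected sum orientations, the smooth manifolds $X\#\CP^2$ and $\overline X\#\CP^2$ both have form $\langle1\rangle$. However, their signatures $1+s$ and $1-s$ differ in absolute value.
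\end{rem}

As in \cite{KL22}, the $s$-cobordism theorem \cite[Theorem~7.1A]{FQ90} gives the following consequence.

\begin{cor}
If $\pi$ is also good in the sense of Freedman, then Theorem~\ref{thm:main} holds with homeomorphisms in place of $s$-cobordisms.
\end{cor}

The proof in \cite{KL22} obtains a homotopy equivalence from Hillman's classification of Poincar\'e complexes with a strongly minimal model \cite[Theorems~6 and~11]{Hil06}. It then corrects the normal invariant using a theorem of Cochran and Habegger \cite[Theorem~5.1]{CH90}. Manifolds that are not almost spin need a further argument, by connected sum with the Chern manifold.

We quote neither theorem and need no such further argument. The main simplification is the identity \eqref{eq:k} for the second $k$-invariant of $M$. It is proved by restricting to $M$ and to a universal cover, and it shows at once that the only obstruction to realising an isometry by a map $N\to M$ vanishes. No cell decomposition of $M$ and no calculation of the homology of its Postnikov 2-type is needed. Apart from textbook algebraic topology, we use only the general facts of surgery theory listed in Section~\ref{sec:prelim}.

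The ingredients have the following antecedents. On the universal cover, \eqref{eq:k} is Whitehead's classical description of the $k$-invariant \cite{Whi50}. Comparing 4-manifolds inside their Postnikov 2-type is the method of Hambleton--Kreck \cite{HK88} and Baues--Bleile \cite{BB08}; see \cite{HKPR25} for a recent general criterion and \cite{HPR15} for another use of obstruction theory. Lemma~\ref{lem:sym} is a split version of an injectivity statement of Hillman \cite[\S2]{Hil21}. The surgery half of the proof consists of known ideas. The pinch maps are Novikov's, and we need only the easy case of their normal invariants, which goes back to Wall \cite[\S16]{Wal99}. Our use of the formula for the Kirby--Siebenmann invariant follows Davis \cite{Dav05} and Khan \cite[Proposition~3.5]{Kha07}. The final surgery is the one in \cite[Theorem~2.6]{HKT09} and \cite{KL22}.

\section{Homological and surgery-theoretic preliminaries}\label{sec:prelim}

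From now on $X$, $M$ and $N$ are as in Theorem~\ref{thm:main}, and $c$ denotes any classifying map to $X$. The group $\pi$ is torsion-free because $X$ has the homotopy type of a 4-dimensional complex. We write $\Lambda=\Z\pi$, with involution $g\mapsto w(g)g^{-1}$, and $K=\pi_2(M)$. Unadorned tensor products are over $\Z$ and carry the diagonal action.

For a $\Lambda$-module $A$, put $A_w=\Z^w\otimes_\Lambda A$. Evaluation on the fundamental classes identifies each of $H^4(X;A)$, $H^4(M;A)$ and $H^4(N;A)$ with $A_w$, and $c^*$ becomes the identity.

\begin{lem}\label{lem:deg}
For all coefficient modules, $c_*\colon H_i(M)\to H_i(X)$ is surjective, and it is bijective for $i\ne2$. The module $K$ is projective. A map $N\to M$ that is bijective on $\pi_1$ and $\pi_2$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The formula $c_*(c^*a\cap[M])=a\cap[X]$ shows that $c_*$ is surjective. As $c$ is 2-connected, $c_*$ and $c^*$ are bijective in degrees 0 and 1. By the same formula, they are then bijective in degrees 3 and 4.

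In particular, $H_i(\wt M)=0$ for $i\geq3$. The same holds for $N$, so the last claim follows from Whitehead's theorem. It also follows that the only homology of the free $\Lambda$-complex $C_*(\wt X,\wt M)$ is $K$, in degree 3. Hence $\Ext^1_\Lambda(K,A)=H^4(X,M;A)$ for every $A$. This group vanishes since $c^*$ is bijective in degrees 3 and 4.
\end{proof}

Let $\LL$ be the periodic quadratic $L$-spectrum of $\Z$ and $\LL\langle1\rangle$ its connected cover. A superscript $w$ indicates twisting by the orientation character. We use three standard facts, in which $f\colon N'\to M$ is any degree one normal map.

\begin{description}
\item[(S1)] The normal bordism class of $f$ is determined by two classes $k(f)\in H^2(M;\Z/2)$ and $\ell(f)\in H^4(M;\Z)$. If $f$ is transverse to a surface $F\subseteq M$, then $\langle k(f),[F]\rangle$ is the Arf invariant of the normal map $f^{-1}(F)\to F$. Furthermore,
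\[\ks(N')-\ks(M)=\langle k(f)^2+\ell(f),[M]\rangle \pmod 2.\]
See \cite[p.~329]{KS77} and \cite[\S3]{Dav05}.

\item[(S2)] For spaces $Y$ over $X$ and $n=4,5$ there are natural isomorphisms
\[H_n(Y;\LL\langle1\rangle^w)\cong H_{n-4}(Y;\Z^w)\oplus H_{n-2}(Y;\Z/2).\]
Let $\alpha_n\colon H_n(X;\LL\langle1\rangle^w)\to L_n(\Lambda)$ be the assembly map. The surgery obstruction of $f$ is $\alpha_4c_*(\ell(f)\cap[M],\,k(f)\cap[M])$. The image of $\alpha_5c_*$ on $H_5(M;\LL\langle1\rangle^w)$ consists of the surgery obstructions of the normal maps to $M\times I$ that are the identity on the boundary. See \cite{TW79}, \cite[\S3]{KT01} and \cite[Proposition~3.6]{Dav05}.

\item[(S3)] Let $W\to M\times I$ be a degree one normal map that is a homotopy equivalence on the boundary. Its obstruction in $L_5(\Lambda)$ is additive under stacking. If the obstruction vanishes, the map is normally bordant relative to the boundary to a homotopy equivalence. See \cite[Theorem~3.2]{Wal99}, and \cite{KS77} for the topological category.
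\end{description}

For the torsion-free group $\pi$, the $K$-theoretic Farrell--Jones conjecture gives $\Wh(\pi)=0$ and $\wt K_n(\Lambda)=0$ for $n\le0$, so all decorations of $L_n(\Lambda)$ agree. The $L$-theoretic conjecture then says that $H_n(X;\LL^w)\to L_n(\Lambda)$ is an isomorphism; see \cite{Lue19}.

\begin{lem}\label{lem:FJ}
If $f\colon N'\to M$ is a homotopy equivalence, then $\ell(f)=0$ and $k(f)\cap[M]$ is represented by a map $S^2\to M$. Every element of $L_5(\Lambda)$ is the obstruction of a normal map to $M\times I$ that is the identity on the boundary.
\end{lem}

\begin{proof}
The cofibre $C$ of $\LL\langle1\rangle\to\LL$ has no homotopy in positive degrees and $X$ is 4-dimensional, so $H_5(X;C^w)=0$. Hence $\alpha_4$ is injective and $\alpha_5$ is surjective. The second claim now follows from (S2), since $c_*$ is surjective.

A homotopy equivalence has zero surgery obstruction, so $c_*$ kills $\ell(f)\cap[M]$ and $k(f)\cap[M]$. But $c_*$ is injective on $H_0$, and by Hopf's exact sequence its kernel on $H_2(M;\Z/2)$ is the image of $\pi_2(M)$.
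\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first realise isometries by homotopy equivalences. Let $\Gamma\subseteq K\otimes K$ be the submodule of symmetric tensors, and let $\iota$ denote the inclusion.

\begin{lem}\label{lem:sym}
The map $\iota$ is split injective over $\Lambda$.
\end{lem}

\begin{proof}
The statement passes to retracts, so we may assume that $K$ is free. Then $\pi$ freely permutes a $\Z$-basis $S$ of $K$. As $\pi$ has no element of order two, no element of $\pi$ interchanges two distinct elements of $S$. So there is a $\pi$-invariant subset $T\subseteq S\times S$ that contains the diagonal and exactly one of $(s,t)$ and $(t,s)$ whenever $s\ne t$. The projection $K\otimes K=\Z[S\times S]\to\Z[T]$ is $\Lambda$-linear and restricts to an isomorphism on $\Gamma$.
\end{proof}

\begin{thm}\label{thm:homotopy}
Every isometry $\theta\colon\pi_2(N)\to\pi_2(M)$ is induced by a homotopy equivalence $N\to M$ that is the identity on $\pi$.
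\end{thm}

\begin{proof}
If $A$ is projective, then $H^i(X;A)\cong H_{4-i}(X;\Z^w\otimes A)$ vanishes for $i\neq4$. Hence, for any space $Y$ with fundamental group $\pi$, the exact sequence
\[0\to H^2(X;A)\to H^2(Y;A)\to\Hom_\Lambda(\pi_2(Y),A)\to H^3(X;A)\]
identifies $H^2(Y;A)$ with $\Hom_\Lambda(\pi_2(Y),A)$. Let $u_M\in H^2(M;K)$ correspond to the identity, and put
\[q_M=u_M\cup u_M\in H^4(M;K\otimes K)=(K\otimes K)_w.\]
This is the intersection form, written as a tensor. Indeed, let $a,b\in\Hom_\Lambda(K,\Lambda)=H^2(M;\Lambda)$. Their Poincar\'e duals are the unique $x,y\in K$ with $a=\lambda_M(-,x)$ and $b=\lambda_M(-,y)$. The map $a\otimes b$ sends $q_M$ to
\[\langle a\cup b,[M]\rangle=\lambda_M(x,y)\in(\Lambda\otimes\Lambda)_w\cong\Lambda.\]
These values determine $q_M$, since $K$ is a summand of a free module. Define $u_N$ and $q_N$ in the same way. As $\theta$ is an isometry, $(\theta\otimes\theta)_*q_N=q_M$.

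Let $P$ be the Postnikov 2-type of $M$, obtained by attaching cells of dimension at least 4, and let $u\in H^2(P;K)$ extend $u_M$. Choosing a $\Z$-basis of $K$ exhibits $\wt P=K(K,2)$ as a weak product of copies of $\CP^\infty$. So $H_4(\wt P)$ has a basis of classes $[\CP^2]$ and $[\CP^1\times\CP^1]$, on which $u\cup u$ takes the values $s\otimes s$ and $s\otimes t+t\otimes s$. Thus $u\cup u$ identifies $H_4(\wt P)$ with $\Gamma$. Since $H_3(\wt M)=H_4(\wt M)=0$, the Hurewicz theorem gives
\[\pi_4(P,M)=H_4(\wt P,\wt M)=H_4(\wt P)=\Gamma,\]
and $H^4(P,M;A)=\Hom_\Lambda(\Gamma,A)$ for every $A$. Let $\kappa\in H^4(P;\Gamma)$ be the image of $\id_\Gamma$. This is the second $k$-invariant of $M$, that is, the primary obstruction to deforming a map to $P$ into $M$. Regarding $q_M$ as an element of $H^4(X;K\otimes K)$, we claim that
\begin{equation}\label{eq:k}
\iota_*\kappa=u\cup u-c^*q_M\quad\text{in } H^4(P;K\otimes K).
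\end{equation}
The right-hand side vanishes on $M$ by the definition of $q_M$. It therefore comes from an element of $H^4(P,M;K\otimes K)=\Hom_\Lambda(\Gamma,K\otimes K)$, which can be read off by evaluating on $H_4(\wt P)$. There $c^*q_M$ vanishes, as $\wt X$ is contractible, and $u\cup u$ is $\iota$. This proves \eqref{eq:k}.

The first $k$-invariants of $M$ and $N$ vanish, because $H^3(X;A)=0$ for projective $A$. So there is a map $g\colon N\to P$ inducing the identity on $\pi$ and $\theta$ on $\pi_2$. It commutes with $c$ up to homotopy and satisfies $g^*u=\theta_*u_N$. By \eqref{eq:k},
\[\iota_*g^*\kappa=(\theta\otimes\theta)_*q_N-q_M=0,\]
and so $g^*\kappa=0$ by Lemma~\ref{lem:sym}. There are no further obstructions, as $N$ is 4-dimensional. Hence $g$ deforms to a map $N\to M$, which is a homotopy equivalence by Lemma~\ref{lem:deg}.
\end{proof}

One more lemma lets us correct the normal invariant.

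\begin{lem}\label{lem:pinch}
Let $x\colon S^2\to M$ satisfy $\langle w_2(M),x\rangle=0$. Then there is a homotopy equivalence $\varphi\colon M\to M$ that is the identity on $\pi_1$ and $\pi_2$ and has $k(\varphi)\cap[M]=x$ in $H_2(M;\Z/2)$.
\end{lem}

\begin{proof}
Let $\eta^2$ generate $\pi_4(S^2)$. Pinch off a small ball at the base point, and let $\varphi$ be the composite
\[M\lto M\vee S^4\xrightarrow{\id\vee\eta^2}M\vee S^2\xrightarrow{(\id,x)}M.\]
It is the identity outside a ball $B$. So it is the identity on $\pi_1$ and $\pi_2$, and hence a homotopy equivalence. By assumption, the stable normal bundle $\nu_M$ pulls back trivially along $x$. A trivialisation of $x^*\nu_M$ extends the identity outside $B$ to a bundle map $\nu_M\to\nu_M$ covering $\varphi$. We may compute $k(\varphi)$ with this bundle map, as the normal invariant of a homotopy equivalence does not depend on that choice.

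Represent a given class in $H_2(M;\Z/2)$ by a surface $F$ that misses $B$ and is transverse to $x$ \cite[Chapter~9]{FQ90}. We may assume that the points of $x^{-1}(F)$ are regular values of $\eta^2$. Then $\varphi^{-1}(F)$ consists of $F$, mapped by the identity, together with one fibre of $\eta^2$ for each point of $x^{-1}(F)$. The bundle map is constant along each fibre with respect to the standard trivialisation over $B$, so the fibre carries its Pontryagin--Thom framing. This framed surface represents the generator of the second stable stem and has Arf invariant one \cite{Pon59}. By (S1), $\langle k(\varphi),[F]\rangle=x\cdot F$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given an $s$-cobordism, we use it to transport the identification $\pi_1(M)\cong\pi$ to $N$. The induced homotopy equivalence then commutes with the classifying maps. It therefore preserves the fundamental classes and induces an isometry. Since $\ks$ is a bordism invariant, (1) implies (2).

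Conversely, let $\theta$ be an isometry, and realise it by a homotopy equivalence $f\colon N\to M$ using Theorem~\ref{thm:homotopy}. By Lemma~\ref{lem:FJ}, $\ell(f)=0$ and $k(f)$ is dual to a sphere $x$. Now (S1) and the Wu formula give
\[\ks(N)-\ks(M)=x\cdot x=\langle w_2(M),x\rangle\in\Z/2.\]
Thus $\langle w_2(M),x\rangle=0$ if $\ks(M)=\ks(N)$, and this also holds if $M$ is almost spin. Lemma~\ref{lem:pinch} provides a self-equivalence $\varphi$ with $k(\varphi)=k(f)$, and $\ell(\varphi)=0$ by Lemma~\ref{lem:FJ}. So $f$ and $\varphi$ are normally bordant.

Composing with a homotopy inverse $\psi$ of $\varphi$, we obtain a normal bordism $W\to M\times I$ from $\psi f$ to $\id_M$. By Lemma~\ref{lem:FJ}, we can cancel its surgery obstruction by stacking another normal map onto the end $\id_M$. Then (S3) turns $W$ into an $h$-cobordism inducing $\psi f$, and hence $\theta$. It is an $s$-cobordism because $\Wh(\pi)=0$.
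\end{proof}

\begin{rem}
Theorem~\ref{thm:homotopy} does not use the Farrell--Jones conjectures. The rest of the proof uses only that $\Wh(\pi)=0$, that $\alpha_4$ is injective and that $\alpha_5$ is surjective. This is property (W-AA) of \cite{HKT09}, which is also all that the proof in \cite{KL22} requires.
\end{rem}

\end{document}
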